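\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\h}{\hbar}
\newcommand{\df}{\operatorname{def}}
\numberwithin{equation}{section}

\begin{document}

\title{Exact laws for matchings in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the size of a maximum matching in the random bipartite graph $G(m,n,p)$, for all $m$, $n$ and $p$. Its distribution function is a coefficient in a ratio of two sums over partitions. This gives the exact law of the random bottleneck assignment problem, for any numbers of rows, columns and assigned pairs. The same method yields the distribution of the fractional matching number of $G(n,p)$. As an application, we calculate the exponential rate of the probability that $G(n,n,c/n)$ has a perfect matching.
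\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

The \emph{matching number} $\nu(G)$ of a graph $G$ is the largest size of a set of pairwise disjoint edges. For $0<p<1$, let $G_{m,n}=G(m,n,p)$ be the bipartite graph with $m$ labelled \emph{rows} and $n$ labelled \emph{columns} in which each possible edge appears independently with probability $p$. Then $\nu(G_{m,n})$ is the term rank of a random $(0,1)$-matrix. In particular, $\nu(G_{n,n})=n$ precisely when the matrix has non-zero permanent. Throughout the paper, we write
\[
q=\frac{1}{1-p}.
\]

The behaviour of the matching number for large graphs is well understood in three regimes.
\begin{enumerate}
\item For $p=\frac12$, Everett and Stein \cite{ES} found the asymptotic number of square matrices with zero permanent.
\item For $np=\log n+c$, Erd\H{o}s and R\'enyi \cite{ER} proved that the probability of a perfect matching in $G_{n,n}$ tends to $\exp(-2e^{-c})$.
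\item For bounded average degree, matching numbers of random graphs obey a law of large numbers that goes back to Karp and Sipser \cite{KS,BLS}. A central limit theorem was proved by Glasgow, Kwan, Sah and Sawhney \cite{GKSS}.
\end{enumerate}

In this paper, we solve the problem at finite size. It has an equivalent form in optimisation. Give the entries of an $m\times n$ matrix independent exponential costs of mean 1, and choose $k$ entries in distinct rows and columns. If the aim is to minimise the \emph{sum} of the costs, then the mean of the optimum is given by the formula of Parisi and of Coppersmith and Sorkin, proved in \cite{LW,NPS}. If the aim is to minimise the \emph{largest} cost, then one has the \emph{bottleneck assignment problem}, whose optimum we denote by $T_{k,m,n}$. In the square case, Pferschy \cite{Pf} bounded the mean and Spivey \cite{Sp} found the asymptotic moments. We know of no earlier closed formula for its law.

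For a partition $\lambda$, let $\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$ be the sum of the contents of its boxes. Let $f^{\lambda/(a)}$ be the number of standard tableaux on the diagram obtained by deleting the first $a$ boxes of the first row.

\begin{definition}
For an integer $a\geq0$, put $d_{\lambda/a}=f^{\lambda/(a)}/(|\lambda|-a)!$ if $\lambda_1\geq a$, and $d_{\lambda/a}=0$ otherwise. Write $d_\lambda=d_{\lambda/0}$, and define the formal power series
\[
Z_{a,b}(x)=\sum_\lambda d_{\lambda/a}\,d_{\lambda/b}\,q^{\kappa(\lambda)}x^{|\lambda|}\qquad\text{and}\qquad Z(x)=Z_{0,0}(x).
\]
\end{definition}

\begin{theorem}\label{th:main}
For all $0\leq k\leq\min(m,n)$,
\[
\bp\big[\nu(G_{m,n})\geq k\big]=m!\,n!\,q^{-\binom{m+n-k}{2}}\,[x^{m+n-k}]\,\frac{Z_{m-k,\,n-k}(x)}{Z(x/q)}.
\]
\end{theorem}

Since $Z(0)=1$, the right hand side is a finite expression in partitions of size at most $m+n-k$. For example,
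\[
Z(x)=1+x+\frac{q+q^{-1}}{4}\,x^2+\frac{q^3+4+q^{-3}}{36}\,x^3+\frac{q^6+9q^2+4+9q^{-2}+q^{-6}}{576}\,x^4+\cdots.
\]
Setting $q=2$ gives $1$, $7$, $247$ and $37823$ square $(0,1)$-matrices with non-zero permanent in orders $1$ to $4$.

The entries of cost at most $t$ form a copy of $G_{m,n}$ with $q=e^t$, and $T_{k,m,n}\leq t$ if and only if this graph has $k$ disjoint edges. Hence, the theorem also solves the bottleneck problem.

\begin{corollary}\label{cor:bottle}
For $1\leq k\leq\min(m,n)$ and $t>0$, the probability $\bp[T_{k,m,n}\leq t]$ equals the right hand side of Theorem~\ref{th:main} evaluated at $q=e^t$.
\end{corollary}

Our second result concerns the random graph $G_n=G(n,p)$ on $n$ labelled vertices. A \emph{fractional matching} assigns non-negative weights to the edges so that the total at each vertex is at most 1. The largest possible total weight is the \emph{fractional matching number} $\nu^*(G)$. For $r\geq1$, put
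\[
\lambda^{(r)}=(\lambda_1+1,\ldots,\lambda_{r-1}+1,\lambda_{r+1},\lambda_{r+2},\ldots),
\]
where $\lambda$ is padded with zeros, and define
\[
Y_a(z)=\sum_\lambda\sum_{r\geq1}(-1)^{r-1}\,d_{\lambda/a}\,d_{\lambda^{(r)}}\,q^{\frac12(\kappa(\lambda)+\kappa(\lambda^{(r)}))}\,z^{|\lambda|+|\lambda^{(r)}|}.
\]
Each coefficient is a finite sum, since $|\lambda^{(r)}|\geq r-1$.

\begin{theorem}\label{th:frac}
For all integers $a,n\geq0$,
\[
\bp\Big[\nu^*(G_n)\geq\frac{n-a}{2}\Big]=n!\,q^{-\frac12\binom{n+a}{2}}\,[z^{n+a}]\,\frac{Y_a(z)}{Z(q^{-1/2}z^2)}.
\]
\end{theorem}

As $2\nu^*$ is an integer, this determines the whole distribution. We do not obtain a corresponding formula for the ordinary matching number of $G_n$.

Theorem~\ref{th:main} leads to a quadratic recursion with positive terms, which is well suited to estimating very small probabilities. We use it to find the lower tail of $T_{n,n,n}$ on the scale $1/n$. Perfect matchings at this density were studied by Frieze and Pittel \cite{FP} under a condition on the minimum degree, whereas we impose no condition. Define
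\[
\theta(y)=\left(\frac{y/2}{\sinh(y/2)}\right)^2,\qquad\text{with }\theta(0)=1.
\]

\begin{theorem}\label{th:sparse}
Fix $c>0$. The probability that $G(n,n,c/n)$ has a perfect matching is $e^{-nI(c)+o(n)}$, and so is $\bp[T_{n,n,n}\leq c/n]$. Here, $I(c)=1-\log c$ for $c\leq1$, while for $c>1$,
\[
I(c)=2\log\frac{y}{c\,(1-e^{-y})}+(2-e^{-y})\Big(1-\frac yc\Big),
\]
where $y$ is the unique positive solution of $y+\theta(y)=c$.
\end{theorem}

For $c\leq1$, this is the rate of the expected number $n!\,p^n$ of perfect matchings. For large $c$ we have $I(c)\sim2e^{-c}$, which is the cost of avoiding isolated vertices.

Our proofs combine ideas from several sources. The decomposition in Section~\ref{sec:def} is that of Dulmage and Mendelsohn \cite{DM}. The recursion that it produces is an instance of the Harder--Narasimhan recursion for quiver representations, which Reineke \cite{Re} resolved in general as an alternating sum over ordered decompositions of the dimension vector. Such recursions are factorisations in a quantum torus \cite{KoS}, and they have a version for self-dual objects \cite{Yo}. For bipartite quivers, they are known to be related to counts of curves \cite{RSW}. On the other side, ratios of minors solve triangular factorisation problems in the theory of the Toda hierarchy \cite{UT}, and $Z$ is the tau function of simple Hurwitz numbers \cite{Ok}. The observation that joins these is that the Dulmage--Mendelsohn decomposition is the triangular factorisation of one explicit matrix, with the matching number recorded by the intermediate index. The distribution function is therefore a Schur complement. The outcome resembles Gessel's formula for longest increasing subsequences \cite{Ge}, which also identifies a combinatorial distribution with a determinant and a sum over partitions.

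\section{Deficient subgraphs}\label{sec:def}

For a set $X$ of vertices of a graph, let $N(X)$ be the set of vertices adjacent to some element of $X$, and put $\delta(X)=|X|-|N(X)|$. We have
\[
\delta(X\cup X')+\delta(X\cap X')\geq\delta(X)+\delta(X').
\]
So among the subsets of any given set of vertices, there is a unique smallest one that maximises $\delta$.

\subsection{Bipartite graphs}

Let $G$ be bipartite with row set $R$ and column set $C$. The defect form of Hall's theorem \cite{LP} states that
\[
\nu(G)=|R|-\max_{X\subseteq R}\delta(X).
\]
Let $S_G\subseteq R$ be the smallest maximiser. We call $G$ \emph{deficient} if $S_G=R$ and $N(R)=C$. The graph with no vertices is deficient, and every other deficient graph has more rows than columns. A deficient graph has a matching that covers its columns.

Let $\alpha_{i,j}$ be the probability that $G_{i,j}$ is deficient. Let $\beta_{i,j}$ be the probability that $G_{i,j}$ has a matching that covers its rows.

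\begin{proposition}\label{prop:bip}
For $m,n\geq0$ and any integer $k$,
\[
\bp\big[\nu(G_{m,n})=k\big]=\sum_{i-j=m-k}\binom mi\binom nj\,q^{-i(n-j)}\,\alpha_{i,j}\,\beta_{m-i,n-j}.
\]
\end{proposition}

\begin{proof}
For $S\subseteq R$ and $T\subseteq C$, we claim that $(S,T)=(S_G,N(S_G))$ if and only if the following hold.
\begin{itemize}
\item There is no edge between $S$ and $C\setminus T$.
\item The subgraph induced on $S\cup T$ is deficient.
\item The subgraph induced on the remaining vertices has a matching that covers $R\setminus S$.
\end{itemize}
The first two conditions are clearly necessary. For $X\subseteq R\setminus S$, the inequality $\delta(S\cup X)\leq\delta(S)$ says that $|N(X)\setminus T|\geq|X|$, so the third follows from Hall's theorem.

Conversely, assume the three conditions and let $X\subseteq R$. The set $N(X)$ contains the disjoint sets $N(X\cap S)$ and $N(X\setminus S)\setminus T$, and the second has at least $|X\setminus S|$ elements. Hence, $\delta(X)\leq\delta(X\cap S)\leq\delta(S)$, with equality throughout only if $X\supseteq S$. This proves the claim.

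The three conditions involve disjoint sets of possible edges, so they are independent. When they hold, $\nu(G)=m-|S|+|T|$. Now sum over $S$ and $T$, with $i=|S|$ and $j=|T|$.
\end{proof}

\subsection{General graphs}

For a graph $G$ with vertex set $V$, put $\df(G)=\max_{X\subseteq V}\delta(X)$. It is standard that $2\nu^*(G)$ is the matching number of the bipartite double cover of $G$; see \cite{LP}. Therefore,
\[
2\nu^*(G)=|V|-\df(G).
\]
Let $\gamma_n$ be the probability that $\df(G_n)=0$, with $\gamma_0=1$.

\begin{proposition}\label{prop:gen}
For $n\geq0$ and any integer $e$,
\[
\bp\big[\df(G_n)=e\big]=\sum_{\substack{i+j+g=n\\ i-j=e}}\frac{n!}{i!\,j!\,g!}\,q^{-\binom i2-ig}\,\alpha_{i,j}\,\gamma_g.
\]
\end{proposition}

\begin{proof}
Let $S_G$ be the smallest maximiser of $\delta$ on subsets of $V$. For any $X$, the set $X'=X\setminus N(X)$ satisfies $N(X')\subseteq N(X)\setminus X$, so $\delta(X')\geq\delta(X)$. It follows that $S_G$ is disjoint from $N(S_G)$.

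Consider a partition $V=S\sqcup T\sqcup W$. We claim that $(S,T)=(S_G,N(S_G))$ if and only if the following hold.
\begin{itemize}
\item There is no edge within $S$ or between $S$ and $W$.
\item The edges between $S$ and $T$ form a deficient bipartite graph with row set $S$.
\item The subgraph induced on $W$ has $\df=0$.
\end{itemize}
Necessity follows as before, since $N(X)\setminus T=N(X)\cap W$ for $X\subseteq W$. Conversely, for any $X\subseteq V$, the set $N(X)$ contains the three disjoint sets
\[
N(X\cap S),\qquad N(X\cap T)\cap S,\qquad N(X\cap W)\cap W.
\]
The second has at least $|X\cap T|$ elements, because a deficient graph has a matching that covers its columns. The third has at least $|X\cap W|$ elements. So again $\delta(X)\leq\delta(X\cap S)\leq\delta(S)$, with equality throughout only if $X\supseteq S$. The three conditions are independent, and we sum over all partitions of $V$.
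\end{proof}

\section{Triangular factorisation}\label{sec:fact}

\subsection{The matrix}

We work with $\bz\times\bz$ matrices over $\br[[s]]$ whose $(u,v)$ entry is divisible by $s^{|u-v|}$. These form a ring, which acts on vectors in $\br[[s]]^{\bz}$, and all sums involved converge $s$-adically. We use the conventions $1/l!=0$ for $l<0$ and $\binom l2=l(l-1)/2$ for all $l\in\bz$. Define
\begin{align*}
M_{uv}&=\sum_{l\geq\max(u,v)}\frac{s^{2l-u-v}}{(l-u)!\,(l-v)!}\,q^{\binom l2},\\
L_{uh}&=\sum_{i-j=u-h}\frac{s^{i+j}}{i!\,j!}\,q^{\binom{h+i}2-\binom h2}\,\alpha_{i,j},\qquad\qquad
U_{hv}=\sum_{j-i=v-h}\frac{s^{i+j}}{i!\,j!}\,q^{\binom{h+j}2}\,\beta_{i,j},
\end{align*}
where $i,j\geq0$. The matrix $U$ is upper triangular. The matrix $L$ is lower triangular with ones on the diagonal, so it has a lower triangular inverse in our ring. Put $\omega(l)=l(l-2)/4$, and define vectors $\mathbf m$ and $\mathbf c$ by
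\[
\mathbf m_u=\sum_{n\geq0}\frac{s^n}{n!}\,q^{\omega(u+n)}\qquad\text{and}\qquad\mathbf c_h=\sum_{g\geq0}\frac{s^g}{g!}\,q^{\omega(h+g)}\,\gamma_g.
\]

\begin{proposition}\label{prop:LU}
For all integers $u,h,v$,
\begin{align}
L_{uh}U_{hv}&=\sum_{l\geq\max(u,v)}\frac{s^{2l-u-v}\,q^{\binom l2}}{(l-u)!\,(l-v)!}\,\bp\big[\nu(G_{l-v,\,l-u})=l-u-v+h\big],\label{LU}\\
L_{uh}\mathbf c_h&=\sum_{n\geq0}\frac{s^n}{n!}\,q^{\omega(u+n)}\,\bp\big[\df(G_n)=u-h\big].\label{Lc}
\end{align}
In particular, $M=LU$ and $\mathbf m=L\mathbf c$.
\end{proposition}

\begin{proof}
Multiply the term $(i,j)$ of $L_{uh}$ by the term $(i',j')$ of $U_{hv}$, and put $l=h+i+j'$. Then $i+i'=l-v$ and $j+j'=l-u$, and the exponent of $q$ is
\[
\binom{h+i}2+\binom{h+j'}2-\binom h2=\binom l2-ij'.
\]
Collecting the terms with a given $l$ and applying Proposition~\ref{prop:bip} gives \eqref{LU}.

Next, multiply the term $(i,j)$ of $L_{uh}$ by the term $g$ of $\mathbf c_h$, and put $n=i+j+g$. Then $u+n=h+g+2i$, and the exponent of $q$ is
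\[
hi+\binom i2+\omega(h+g)=\omega(u+n)-\binom i2-ig.
\]
So Proposition~\ref{prop:gen} gives \eqref{Lc}. Summing either identity over $h$ replaces the probabilities by 1.
\end{proof}

\subsection{Elimination}

Let $\Delta_K$ be the principal minor of $M$ on the indices $-1,-2,\ldots,-K$. Its constant term is $q^{c_K}$, where $c_K=\sum_{r=1}^K\binom{-r}2$, so it is invertible in $\br[[s]]$. For $a\geq0$ and a vector $\mathbf v$, let $\Delta_K(a,\mathbf v)$ be the determinant with rows $a,-1,\ldots,-K$, whose first column is taken from $\mathbf v$ and whose other columns are taken from columns $-1,\ldots,-K$ of $M$.

\begin{proposition}\label{prop:elim}
If $\mathbf v=L\mathbf w$, then
\[
\sum_{h\geq0}L_{ah}\mathbf w_h\equiv\frac{\Delta_K(a,\mathbf v)}{\Delta_K}\pmod{s^K}.
\]
\end{proposition}

\begin{proof}
The left hand side is the value at $\mathbf v$ of the linear functional
\[
\pi(\mathbf v)=\mathbf v_a-\sum_{h<0}L_{ah}(L^{-1}\mathbf v)_h=\mathbf v_a+\sum_{u<0}\rho_u\mathbf v_u,\qquad\text{where }\rho_u=-\sum_{u\leq h<0}L_{ah}(L^{-1})_{hu}.
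\]
Each $\rho_u$ is divisible by $s^{a-u}$. Since $L^{-1}M=U$ is upper triangular, $\pi$ vanishes on every column of $M$ with negative index.

In $\Delta_K(a,\mathbf v)$, add $\rho_u$ times row $u$ to row $a$, for each $-K\leq u\leq-1$. Modulo $s^K$, this applies $\pi$ to each column, so the first row becomes $(\pi(\mathbf v),0,\ldots,0)$. Hence, $\Delta_K(a,\mathbf v)\equiv\pi(\mathbf v)\,\Delta_K\pmod{s^K}$.
\end{proof}

\subsection{Proof of the exact formulae}

Write $M=EQE^{\mathsf T}$, where $E_{ul}=s^{l-u}/(l-u)!$ and $Q$ is diagonal with entries $q^{\binom l2}$. The rows $u\geq-K$ of $E$ are supported on $l\geq-K$. We expand minors by the Cauchy--Binet formula, which remains valid for these convergent sums, and evaluate the terms by Aitken's formula \cite[Corollary 7.16.3]{St}. The latter states that
\[
\det\left[\frac{1}{(\lambda_r-\mu_{r'}-r+r')!}\right]=\frac{f^{\lambda/\mu}}{(|\lambda|-|\mu|)!},
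\]
where the size of the matrix is at least the number of parts of $\lambda$ and of $\mu$. The determinant is zero unless $\mu\subseteq\lambda$.

A decreasing sequence of $K$ integers that are at least $-K$ has the form $l_r=\mu_r-r$, for a partition $\mu$ with at most $K$ parts. The minor of $E$ on the rows $-1,\ldots,-K$ and these columns is $s^{|\mu|}d_\mu$. Since $\binom{l+1}2-\binom l2=l$, we also have
\begin{equation}\label{short}
\sum_{r=1}^K\binom{\mu_r-r}2=c_K+\kappa(\mu)-|\mu|.
\end{equation}
Similarly, a decreasing sequence of $K+1$ such integers has the form $l_r=\lambda_r+1-r$, for a partition $\lambda$ with at most $K+1$ parts. The minor of $E$ on the rows $a,-1,\ldots,-K$ and these columns is $s^{|\lambda|-a}d_{\lambda/a}$, and
\begin{equation}\label{long}
\sum_{r=1}^{K+1}\binom{\lambda_r+1-r}2=c_K+\kappa(\lambda).
\end{equation}
Equation \eqref{short} shows that, in the $s$-adic topology,
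\begin{equation}\label{den}
\lim_{K\to\infty}q^{-c_K}\Delta_K=\sum_\mu d_\mu^2\,q^{\kappa(\mu)-|\mu|}s^{2|\mu|}=Z(s^2/q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $a,b\geq0$ and let $\mathbf v$ be column $b$ of $M$, so that $\mathbf w$ is column $b$ of $U$. By the Cauchy--Binet formula and \eqref{long},
\[
\lim_{K\to\infty}q^{-c_K}\Delta_K(a,\mathbf v)=\sum_\lambda d_{\lambda/a}\,d_{\lambda/b}\,q^{\kappa(\lambda)}s^{2|\lambda|-a-b}=s^{-a-b}Z_{a,b}(s^2).
\]
Combine this with \eqref{den} and Proposition~\ref{prop:elim}, and evaluate $\sum_{h\geq0}L_{ah}U_{hb}$ by \eqref{LU}. With $x=s^2$, the result is
\begin{equation}\label{gf}
\sum_{l\geq\max(a,b)}\frac{q^{\binom l2}x^l}{(l-a)!\,(l-b)!}\,\bp\big[\nu(G_{l-b,\,l-a})\geq l-a-b\big]=\frac{Z_{a,b}(x)}{Z(x/q)}.
\end{equation}
Now take $a=m-k$, $b=n-k$ and $l=m+n-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:frac}]
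We apply Proposition~\ref{prop:elim} to $\mathbf m=L\mathbf c$. Note that $\mathbf m=E\mathbf g$, where $\mathbf g_l=q^{\omega(l)}$. By the Cauchy--Binet formula, $\Delta_K(a,\mathbf m)$ is the sum over $\lambda$ of $s^{|\lambda|-a}d_{\lambda/a}$ multiplied by a second determinant. The latter has rows $l_r=\lambda_r+1-r$, and its columns are taken from $\mathbf g$ and from columns $-1,\ldots,-K$ of $QE^{\mathsf T}$.

Expand this second determinant along its first column. Deleting $l_r$ leaves the sequence of length $K$ associated to $\mu=\lambda^{(r)}$. So by \eqref{short}, the $r$th term is
\[
(-1)^{r-1}\,s^{|\mu|}\,d_\mu\,q^{\omega(l_r)+c_K+\kappa(\mu)-|\mu|}.
\]
We have $l_r=|\lambda|-|\mu|$, and \eqref{short} and \eqref{long} give $\binom{l_r}2=\kappa(\lambda)-\kappa(\mu)+|\mu|$. Since $\omega(l)=\frac12\binom l2-\frac l4$, it follows that
\[
\omega(l_r)+\kappa(\mu)-|\mu|=\frac{\kappa(\lambda)+\kappa(\mu)}2-\frac{|\lambda|+|\mu|}4.
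\]
Hence, $q^{-c_K}\Delta_K(a,\mathbf m)$ tends to $s^{-a}Y_a(z)$, where $z=q^{-1/4}s$. Dividing by \eqref{den} and using \eqref{Lc}, we obtain
\[
\sum_{n\geq0}\frac{q^{\frac12\binom{n+a}2}z^{n+a}}{n!}\,\bp\big[\df(G_n)\leq a\big]=\frac{Y_a(z)}{Z(q^{-1/2}z^2)}.\qedhere
\]
\end{proof}

\section{Quadratic recursion for perfect matchings}\label{sec:toda}

The generating function for the individual probabilities factorises.

\begin{proposition}\label{prop:point}
For all $a,b\geq0$,
\[
\sum_{l\geq\max(a,b)}\frac{q^{\binom l2}x^l}{(l-a)!\,(l-b)!}\,\bp\big[\nu(G_{l-b,\,l-a})=l-a-b\big]=\frac{Z_{a,0}(x)\,Z_{0,b}(x)}{Z(x)\,Z(x/q)}.
\]
\end{proposition}

\begin{proof}
By \eqref{LU}, the left hand side is $s^{a+b}L_{a0}U_{0b}$. If $a=0$ or $b=0$, then triangularity leaves only the term $h=0$ in $\sum_{h\geq0}L_{ah}U_{hb}$, so the claim is \eqref{gf}. In general, write $L_{a0}U_{0b}=(L_{a0}U_{00})(L_{00}U_{0b})/(L_{00}U_{00})$.
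\end{proof}

Let $P_n$ be the probability that $G_{n,n}$ has a perfect matching, and put $q=e^\h$.

\begin{proposition}\label{prop:toda}
Define positive numbers $A_k$ by $A_1=1$ and
\begin{equation}\label{rec}
(m-1)\,A_m=\sum_{k=1}^{m-1}\frac{k\,A_k\,A_{m-k}}{\theta(k\h)}.
\end{equation}
Then
\begin{equation}\label{exp}
P_n=n!^2\,\h^{2n}\,e^{-\h\binom n2}\,[\xi^n]\exp\bigg(\sum_{k\geq1}\frac{1-e^{-k\h}}{k^2\h^2}\,A_k\,\xi^k\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Let $D=x\frac{d}{dx}$. Since $d_{\lambda/1}=|\lambda|\,d_\lambda$, we have $Z_{1,0}=Z_{0,1}=DZ$ and $Z_{1,1}=D^2Z$. Subtract the case $a=b=1$ of Proposition~\ref{prop:point} from the same case of \eqref{gf}. The remaining event is that $G_{l-1,l-1}$ has a perfect matching, so
\[
\frac{Z\,D^2Z-(DZ)^2}{Z(x)\,Z(x/q)}=\sum_{n\geq0}\frac{q^{\binom{n+1}2}x^{n+1}}{n!^2}\,P_n=x\,\frac{Z(qx)}{Z(x)}.
\]
The last equality is the case $a=b=0$ of \eqref{gf}. Rearranging gives
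\begin{equation}\label{toda}
D^2\log Z(x)=x\,\frac{Z(qx)\,Z(x/q)}{Z(x)^2}.
\end{equation}
Write $\log Z=\h^{-2}\sum_kA_k\xi^k/k^2$, where $\xi=\h^2x$. Since $q^k+q^{-k}-2=k^2\h^2/\theta(k\h)$, equation \eqref{toda} becomes
\[
\sum_kA_k\xi^k=\xi\exp\bigg(\sum_k\frac{A_k\xi^k}{\theta(k\h)}\bigg).
\]
Taking the logarithmic derivative gives \eqref{rec}. Equation \eqref{exp} is Theorem~\ref{th:main} for $m=n=k$.
\end{proof}

\begin{remark}
Equation \eqref{toda} is the Toda equation for Hurwitz numbers, conjectured by Pandharipande \cite{Pa} and proved by Okounkov \cite{Ok}. Here, it expresses the fact that a square bipartite graph with a near-perfect matching either has a perfect matching or does not.
\end{remark}

\section{Sparse behaviour}\label{sec:sparse}

We estimate the solution of \eqref{rec} by comparison with a trial solution. This guess-and-check approach to recursions in two large parameters is in the spirit of \cite{EFLW}. The coefficients of $Z$ itself were studied in a related regime by Chapuy, Louf and Walsh \cite{CLW}.

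Let $t_k=k^{k-1}/k!$. The tree function $\tau=\sum_kt_k\xi^k$ satisfies $\tau=\xi e^\tau$, so the numbers $t_k$ solve \eqref{rec} with $\theta$ replaced by 1. For $0<\zeta\leq1$, we have the classical identities
\begin{equation}\label{tree}
\sum_kt_k(\zeta e^{-\zeta})^k=\zeta\qquad\text{and}\qquad\sum_k\frac{t_k}k(\zeta e^{-\zeta})^k=\zeta-\frac{\zeta^2}2.
\end{equation}
Put $\hat t_k=t_ke^{-k}$, which is asymptotic to $(2\pi)^{-1/2}k^{-3/2}$. Define
\[
\Lambda(y)=\int_0^y(\theta-\log\theta)=2y-y\log\theta(y)-\frac{y^2}2\coth\frac y2\qquad\text{and}\qquad\Phi(y)=\Lambda(y)-y.
\]
The function $\theta$ decreases from 1 to 0. So $\Lambda$ and $\Phi$ are convex and vanish at 0, which makes them superadditive. Furthermore, $\Phi'(0)=0$, and \eqref{tree} gives
\begin{equation}\label{char}
\sum_{j\geq1}\hat t_j\,e^{-j\Phi'(y)}=\theta(y).
\end{equation}
We abbreviate $\Phi(k\h)/\h$ to $\Phi_k$.

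\begin{proposition}\label{prop:est}
Fix $c,\eta>0$. If $\h$ is sufficiently small, then $\big|\log(A_k/t_k)-\Phi_k\big|\leq\eta k$ for all $1\leq k\leq c/\h$.
\end{proposition}

\begin{proof}
The ratios $R_k=A_k/t_k$ satisfy
\[
R_m=\sum_{k=1}^{m-1}\frac{k\,t_k\,t_{m-k}}{(m-1)\,t_m}\cdot\frac{R_kR_{m-k}}{\theta(k\h)}.
\]
The first factors sum to 1, so by induction $1\leq R_k\leq\theta(k\h)^{-(k-1)}$. Choose $\varepsilon\in(0,c)$ such that $-\log\theta(\varepsilon)\leq\eta/3$ and such that $\Phi'$ varies by at most $\eta/3$ on each subinterval of $[0,c]$ of length $\varepsilon$. For $k\h\leq\varepsilon$, both $\log R_k$ and $\Phi_k$ lie in $[0,\eta k/3]$, so the claim holds.

Now let $y=m\h\in(\varepsilon,c]$, and assume the claim for all smaller indices. The errors $o(1)$ below tend to zero with $\h$, uniformly in $m$.

For the upper bound, group the terms $k=j$ and $k=m-j$ to obtain
\[
R_m\leq\frac1{\theta(y)}\sum_{j\leq m/2}\sigma_j\,R_jR_{m-j},\qquad\text{where }\sigma_j=\frac{m\,\hat t_j\,\hat t_{m-j}}{(m-1)\,\hat t_m}.
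\]
The ratio $\sigma_j/\hat t_j$ is bounded for $j\leq m/2$, and it tends to 1 as $m\to\infty$ with $j$ fixed. Hence, $\sum_{j\leq m/2}|\sigma_j-\hat t_j|=o(1)$. If $j\h\leq\varepsilon$, then $R_j\leq e^{\eta j/3}$ and $\Phi_m-\Phi_{m-j}\geq j(\Phi'(y)-\eta/3)$. So in this case,
\[
R_jR_{m-j}\leq e^{\Phi_m+\eta m}\,e^{-j(\Phi'(y)+\eta/3)}.
\]
If $j\h>\varepsilon$, then $R_jR_{m-j}\leq e^{\Phi_m+\eta m}$ by superadditivity, and the corresponding $\sigma_j$ have sum $o(1)$. Equation \eqref{char} now gives
\[
R_m\,e^{-\Phi_m-\eta m}\leq e^{-\eta/3}+o(1)<1.
\]

For the lower bound, fix $J$ and keep only the terms $k=m-j$ with $j\leq J$. Using $R_j\geq1$ and $\Phi_m-\Phi_{m-j}\leq j\Phi'(y)$, we find that
\[
R_m\,e^{-\Phi_m+\eta m}\geq\frac{e^\eta}{\theta(y)}\sum_{j\leq J}\hat t_j\,e^{-j\Phi'(y)}-o(1)\geq e^\eta\bigg(1-\frac1{\theta(c)}\sum_{j>J}\hat t_j\bigg)-o(1).
\]
This exceeds 1 once $J$ is large and then $\h$ is small, which completes the induction.
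\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
The probability $P_n$ is increasing in $p$, and $I$ is continuous. So it suffices to take $\h=c/n$, and we may assume that $c\neq1$.

We have $e^{-k\h}\leq(1-e^{-k\h})/(k\h)\leq1$. So by Proposition~\ref{prop:est}, the coefficient of $\xi^k$ inside the exponential in \eqref{exp} equals $b_ke^{o(k)}$, uniformly for $k\leq n$, where
\[
b_k=\frac{t_k}{k\h}\,e^{\Phi_k}.
\]
Put $B_m=[\xi^m]\exp(\sum_kb_k\xi^k)$. All terms are positive, so Stirling's formula gives
\begin{equation}\label{reduce}
\frac1n\log P_n=2\log c-2-\frac c2+\frac1n\log B_n+o(1).
\end{equation}

Define $F_m$ in the same way as $B_m$, but with the factors $e^{\Phi_k}$ omitted, and note that $F_m\leq B_m$. Evaluating its generating function at $\xi=\zeta e^{-\zeta}$ and using \eqref{tree} gives $F_m\leq e^{\Gamma(m\h)/\h}$, where
\[
\Gamma(z)=\inf_{0<\zeta\leq1}\Big[\zeta-\frac{\zeta^2}2+z(\zeta-\log\zeta)\Big].
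\]
For $z>0$, the infimum is attained at $\zeta=\min(z,1)$.

This bound is sharp up to a factor polynomial in $n$ when $m=z/\h+O(1)$ for a fixed $z\in(0,1)$. Indeed, for $\xi=ze^{-z}$, the quantity $F_m\,\xi^m e^{-(z-z^2/2)/\h}$ is the probability that a compound Poisson variable of mean $z/\h$ equals $m$. Its jump distribution is independent of $\h$, has finite variance and gives positive mass to 1. So the probability has order $\sqrt\h$, by the local limit theorem.

Consider the function $\Lambda(y)+\Gamma(c-y)$ on $[0,c]$. For $0<y<c$, its derivative has the sign of $c-y-\theta(y)$, since $\zeta-\log\zeta$ is decreasing on $(0,1]$. The function $y+\theta(y)$ is strictly increasing from 1, because
\[
\theta'(y)=-\theta(y)\Big(\coth\frac y2-\frac2y\Big)>-1.
\]
So the maximum is attained at $y_*=0$ if $c<1$, and at the solution $y_*$ of $y+\theta(y)=c$ if $c>1$. In both cases, $0<c-y_*<1$. We claim that
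\begin{equation}\label{claim}
\lim_{n\to\infty}\frac1n\log B_n=\frac{\Lambda(y_*)+\Gamma(c-y_*)}c.
\end{equation}

For the lower bound, use $B_n\geq F_n$ if $c<1$. If $c>1$, take $l=\lfloor y_*/\h\rfloor$. The identity $nB_n=\sum_kk\,b_kB_{n-k}$ gives $nB_n\geq l\,b_lF_{n-l}$, and $\log b_l=\Lambda(y_*)/\h+O(\log n)$.

For the upper bound, fix $\eta>0$ and choose $\varepsilon>0$ with $\Phi'(\varepsilon)\leq\eta$. Expand $B_n$ as a sum over partitions of $n$, and call a part \emph{large} if it exceeds $\varepsilon/\h$. Suppose that the large parts have total size $l$. Then the other parts contribute at most $e^{\eta n}F_{n-l}$. There are at most $c/\varepsilon$ large parts, and each satisfies $b_k\leq\h^{-1}e^{\Lambda(k\h)/\h}$. By superadditivity, their total contribution is at most $n^{O(1)}e^{\Lambda(l\h)/\h}$. Summing over $l$ and letting $\eta\to0$ proves \eqref{claim}.

It remains to substitute \eqref{claim} into \eqref{reduce}, using $\Gamma(z)=z+\frac{z^2}2-z\log z$ for $0<z\leq1$. For $c<1$, this gives $I(c)=1-\log c$. For $c>1$, write $y=y_*$ and $\theta=\theta(y)=c-y$. The formula for $\Lambda$ gives
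\[
I(c)=\log\frac\theta{c^2}+\frac1c\bigg[\theta+y\theta+\frac{y^2}{1-e^{-y}}\bigg].
\]
Since $\theta=y^2e^{-y}/(1-e^{-y})^2$, the bracket equals $cy+(2-e^{-y})\,\theta$, and the stated formula follows.
\end{proof}

\appendix

\section{Formulae}

Put $w=1-p$. The first table lists some cases of Theorem~\ref{th:main}. If the probability is $1-\sum_ja_jw^j$, then Corollary~\ref{cor:bottle} gives $\mathbb E\,T_{k,m,n}=\sum_ja_j/j$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccclc}\toprule
$m$&$n$&$k$&$\bp[\nu(G_{m,n})\geq k]$&$\mathbb E\,T_{k,m,n}$\\\midrule
2&2&2&$1-4w^2+4w^3-w^4$&$\frac{11}{12}$\\
2&3&2&$1-2w^3-3w^4+6w^5-2w^6$&$\frac{11}{20}$\\
3&3&2&$1-6w^6+9w^8-4w^9$&$\frac{23}{72}$\\
3&3&3&$1-6w^3-9w^4+45w^5-48w^6+18w^7-w^9$&$\frac{199}{252}$\\
4&4&4&$1-8w^4-48w^6+112w^7+252w^8-928w^9+1008w^{10}$&$\frac{70507}{102960}$\\
&&&$\qquad{}-432w^{11}+12w^{12}+32w^{13}-w^{16}$&\\\bottomrule
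\end{tabular}
\end{center}

The second table lists the probability of a fractional perfect matching, which is the case $a=0$ of Theorem~\ref{th:frac}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl}\toprule
$n$&$\bp[\nu^*(G_n)=n/2]$\\\midrule
2&$1-w$\\
3&$(1-w)^3$\\
4&$1-8w^3+12w^4-6w^5+w^6$\\
5&$1-10w^3-5w^4+60w^5-75w^6+30w^7-w^{10}$\\\bottomrule
\end{tabular}
\end{center}

\end{document}
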